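# The sharp bound for decomposing graphs into edges and triangles at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec determined, for large $n$, the maximum over $n$-vertex graphs of the least total order of a decomposition into edges and triangles. We determine this maximum asymptotically at every edge density. Equivalently, we determine, up to $o(n^2)$, how many edge-disjoint triangles are guaranteed in a graph with $n$ vertices and $e$ edges. This solves a problem of Erdős asymptotically. We also deduce an exact strengthening of the theorem of Blumenthal et al. with a best possible constant.

## 1. Introduction

Let $\pi_3(G)$ be the least cost of a decomposition of $E(G)$ into edges, of cost 2 each, and triangles, of cost 3 each. Let $\nu(G)$ be the maximum number of edge-disjoint triangles in $G$, and let $\nu^*(G)$ be its fractional relaxation. A maximum packing leaves $L(G)=e(G)-3\nu(G)$ edges uncovered, and
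$$\pi_3(G)=2e(G)-3\nu(G)=e(G)+L(G).$$
Write $t_2(n)=\lfloor n^2/4\rfloor$. Put $\ell(n)=2t_2(n)+1$ if $n\equiv4\pmod 6$, and $\ell(n)=2t_2(n)$ otherwise.

### Previous results

Král', Lidický, Martins and Pehova [12] used flag algebras to prove $\pi_3(G)\le(1/2+o(1))n^2$. Blumenthal et al. [5] proved that $\pi_3(G)\le\ell(n)$ for large $n$, that this bound is attained, and that only $K_n$ and $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ can attain it.

The bound is therefore sharp only at densities $1/2$ and $1$. Section 5 of [5] asks for the sharp bound at the densities in between. This is the asymptotic form of a question of Erdős [7]: how many edge-disjoint triangles must a graph with $t_2(n)+k$ edges contain? The following was known.

- Győri [9] proved $\nu(G)\ge k-O(k^2/n^2)$ for $k=o(n^2)$.
- Balogh and Wigal [3] proved $\nu(G)\ge(2/3-o(1))k$ without flag algebras, and extended this bound to larger cliques.
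- Bai, He, Ma and Yan [1] showed that the minimum is $k-(4/9+o(1))k^2/n^2$ when $n\ll k\ll n^2$. They also gave upper bounds for $k=\Theta(n^2)$, and noted that the sharp value at intermediate densities remains open.

### New results

For $0\le x\le1/2$ define
$$F(x)=\max\bigl\{\,2c(b-t):\ a,b,c\ge0,\ \ a+b+c=1,\ \ 0\le t\le a,\ \ b^2+c^2+2c(a-t)\le x\,\bigr\}.\tag{1}$$
The maximum is attained with $t=0$ or $t=a$ (Lemma 3). Thus $F=\max(F_1,F_2)$, where, over $a,b,c\ge0$ with $a+b+c=1$,
$$F_1(x)=\max\{2bc: b^2+c^2+2ac\le x\},\qquad F_2(x)=\max\{2c(b-a): b^2+c^2\le x\}.$$

**Theorem 1.** *Let $n^2/4\le e\le\binom n2$ and $x=1-2e/n^2$. Over all graphs $G$ with $n$ vertices and $e$ edges,*
$$\max\pi_3(G)=\bigl(1-x+F(x)\bigr)\frac{n^2}2+o(n^2),\qquad \min\nu(G)=\bigl(1-x-F(x)\bigr)\frac{n^2}6+o(n^2),$$
*uniformly in $e$. Moreover, every such graph satisfies $\nu^*(G)\ge(1-x-F(x))n^2/6$, with no error term.*

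For $e<n^2/4$ the two answers are trivially $2e$ and $0$. If a triangle costs $\alpha\le6$, the least cost of a decomposition is $2e-(6-\alpha)\nu(G)$. So Theorem 1 also solves the weighted problem of [5] asymptotically at every density.

As an illustration, numerical evaluation shows that $F_2$ is the larger function at edge densities below about $0.731$, and $F_1$ at densities above it. At density $0.7$, a maximum packing always covers at least about $0.565\binom n2$ edges. The bound of [5, 12] gives $0.4\binom n2$.

Our second theorem is exact.

**Theorem 2.** *For all sufficiently large $n$, every $n$-vertex graph $G$ satisfies*
$$\pi_3(G)\le\ell(n)-\frac12\min\Bigl\{\,|e(G)-t_2(n)|,\ \binom n2-e(G)\Bigr\}.$$
*The constant $1/2$ is best possible.*

This contains the upper bound and the restriction on extremal graphs in the main theorem of [5]. Indeed, if $\pi_3(G)\ge\ell(n)$, then either $G=K_n$, or $G$ has $t_2(n)$ edges and no triangle.

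### Method and tools

As in [2, 3], we work with the fractional problem. Following the ideas of Motzkin and Straus [13] and Füredi and Maleki [8], we study a vertex-weighted optimum with as few vertices as possible. The main new step is to show that its Lagrangian is a quadratic form with exactly one positive direction. The reverse Cauchy–Schwarz inequality for this form then determines the structure of the optimum. No computer calculation is used.

We use the following published results.

**(A)** (Motzkin–Straus [13].) If $p$ is a probability vector on the vertices of a triangle-free graph, then $\sum p_ip_j\le1/2$, where the sum is over ordered adjacent pairs.

**(B)** (Haxell–Rödl [11].) $\nu^*(G)-\nu(G)=o(n^2)$, uniformly over $n$-vertex graphs.

**(C)** (Győri [9, 10].) There are $C,\varepsilon_0>0$ such that, for large $n$ and $0\le k\le\varepsilon_0n^2$, every $n$-vertex graph with $t_2(n)+k$ edges has $\nu\ge k-Ck^2/n^2$.

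**(D)** (Barber–Kühn–Lo–Osthus [4], with Dross [6].) A graph of large order $N$ and minimum degree at least $0.95N$ decomposes into triangles, provided its degrees are even and its number of edges is divisible by 3.

Results (C) and (D) are needed only for Theorem 2.

## 2. The function $F$ and the constructions

**Lemma 3.** *We have $F=\max(F_1,F_2)$ and $F(1/2)=1/2$. For $0<x<1/2$,*
$$F(x)>\max\{0,\,2x-\tfrac12\},\tag{2}$$
$$x-F(x)>\tfrac12\min\{x,\,\tfrac12-x\}.\tag{3}$$

*Proof.* Clearly $F(0)=0$ and $F(1/2)=1/2$, both attained with $t=0$. Let $0<x<1/2$. Taking $t=0$ and $b=c>0$ small shows that $F(x)>0$. Taking $b=c=\sqrt{x/2}$ and $t=a$ gives
$$F(x)\ge 3x-\sqrt{2x}=2x-\tfrac12+\bigl(\sqrt x-1/\sqrt2\bigr)^2.$$
This proves (2).

Let $(a,b,c,t)$ attain $Z=F(x)$. Since $Z>0$, we have $b,c>0$. Put $\Delta=(b-c)^2+2ac$. The last constraint in (1) says that $\Delta\le x-Z$.

Suppose that $0<t<a$. Then this constraint is tight, since otherwise we could decrease $t$. Fix $b$ and vary $c$ slightly, adjusting $a$ and $t$ to keep the constraint tight. The objective equals $x-(b-c)^2-2c(1-b-c)$, which is strictly convex in $c$. This contradicts maximality. Hence $t\in\{0,a\}$, and $F=\max(F_1,F_2)$.

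Suppose that (3) fails. Then $x-Z\le Z$ and $3(x-Z)\le\frac12-Z$. Since $2c(b-a)\le Z\le2bc$, we get
$$\Delta\le2bc,\qquad 3\Delta\le\tfrac12-2c(b-a).$$
The first inequality reads $(b-3c)^2+2c(1-5c)\le0$, so $c\ge1/5$. The second reads
$$\tfrac52(b-c)^2\le a\,(1-a/2-4c).\tag{4}$$
If $a=0$, then $b=c=1/2$, contradicting $x<1/2$. So $4c\le1-a/2$. Hence $a\le2/5$, and
$$b-c=1-a-2c\ge\tfrac12-\tfrac{3a}4\ge\tfrac15.$$
The left side of (4) is now at least $1/10$, while the right side is at most $a/5\le2/25$. This is a contradiction. ∎

**Lemma 4.** *For $n,e,x$ as in Theorem 1, some graph with $n$ vertices and $e$ edges has $L(G)\ge F(x)n^2/2-O(n)$.*

*Proof.* Take an optimum $(a,b,c,t)$ of (1). Split the vertices into sets $B,C,T,P$ of sizes $bn$, $cn$, $tn$, $(a-t)n$, up to rounding. Join all pairs except those inside $B$, those inside $C$, and those between $C$ and $P$. This graph has at least $e-O(n)$ edges.

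A triangle containing a $B$–$C$ edge has its third vertex in $T$. It therefore uses exactly one $B$–$C$ edge and one $C$–$T$ edge. Hence every packing misses at least $|C|(|B|-|T|)$ of the $B$–$C$ edges.

If the graph has more than $e$ edges, delete edges other than $B$–$C$ edges. This is possible since $|B||C|\le e$, and it preserves the bound. If the graph has fewer than $e$ edges, add $O(n)$ edges. Each of them lowers $L$ by at most 2. ∎

Both families of constructions are known. The graphs with $t=0$ appear in [8] and [3], and those with $t=a$ appear in [1]. The content of Theorem 1 is that nothing does better.

## 3. The lower bound

A **template** consists of a finite set $V$, a probability vector $p$ on $V$, and symmetric matrices $\rho,y\in[0,1]^{V\times V}$ such that
$$y_{ij}+y_{jk}+y_{ik}\ge1\quad\text{for all }i,j,k\in V,\text{ not necessarily distinct.}\tag{5}$$
Its **density** is $\sum_{i,j}p_ip_j\rho_{ij}$ and its **cost** is $\sum_{i,j}p_ip_j\rho_{ij}y_{ij}$.

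A pair $ij$ is an **edge** if $\rho_{ij}>0$. Loops $ii$ are allowed. A **triangle** is a multiset $ijk$ such that $ij$, $jk$ and $ik$ are edges. These three edges are always counted with multiplicity. For example, a loop $ii$ gives the triangle $iii$.

**Proposition 5.** *Let $1/2<d<1$. Every template of density at least $d$ has cost at least $\frac13\bigl(d-F(1-d)\bigr)$.*

*Proof of Theorem 1 from Proposition 5.* Given $G$, let $p$ be uniform and let $\rho$ be the adjacency matrix. Let $y$ be a minimum fractional triangle cover of $G$, extended by the value 1 to non-edges and to the diagonal. This is a template of density $1-x$. By linear programming duality, its cost is $2\nu^*(G)/n^2$. The bound on $\nu^*$ follows, being trivial when $x=1/2$. Result (B) and Lemma 4 give the rest. ∎

The remainder of this section proves Proposition 5.

Suppose that a counterexample on $N$ vertices exists. Among templates with at most $N$ vertices and density at least $d$, choose one of minimum cost $Y$, which exists by compactness. Subject to this, choose $|V|$ minimum. Then all $p_i>0$. By scaling $\rho$ down, we may assume that the density is exactly $d$. We have
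$$d-3Y>F(1-d),\tag{6}$$
so (2) gives
$$Y<d/3\qquad\text{and}\qquad Y<d-\tfrac12.\tag{7}$$
By (A), the template contains a triangle. In particular, $Y>0$.

### 3.1. First-order conditions

The triples $(p,\rho,y)$ defining templates on $V$ form a polytope. Consider the pairs (derivative of density, derivative of cost) along feasible directions from our template. They form a convex cone in $\mathbb R^2$.

By minimality, no such pair has a positive first coordinate and a negative second coordinate. Some pair has a positive first coordinate, because we can move $\rho$ towards the all-ones matrix. By separation, there is $\gamma\ge0$ such that $\text{cost}-\gamma\cdot\text{density}$ has nonnegative derivative in every feasible direction.

Varying $\rho$ shows that
$$\rho_{ij}=1\ \text{ if }y_{ij}<\gamma,\qquad\rho_{ij}=0\ \text{ if }y_{ij}>\gamma.\tag{8}$$
Thus $\gamma>0$ since $Y>0$, and $\gamma\le1$ since $d<1$. Define
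$$w_{ij}=\rho_{ij}\,(1-y_{ij}/\gamma),\qquad\tau=3-1/\gamma,\qquad\mu=d-Y/\gamma.$$
We call $w_{ij}$ the **weight** of $ij$. By (8), it equals $1-y_{ij}/\gamma\in[0,1]$ on edges, and it is 0 on non-edges. By (5),
$$\text{every triangle has total weight at most }\tau.\tag{9}$$
Hence $0\le\tau\le2$. Varying $p$ shows that $\sum_jw_{ij}p_j$ does not depend on $i$. Since $p^{\mathsf T}wp=\mu$, we obtain
$$\sum_jw_{ij}p_j=\mu\quad\text{for every }i\in V.\tag{10}$$

Some entry of $y$ is zero. Otherwise, for small $\eta>0$, we could replace each $y_{ij}$ by $\min\{1,\,y_{ij}+\eta(y_{ij}-\frac13)\}$. This preserves (5) and gives cost at most $Y+\eta(Y-d/3)<Y$.

**Fix $u,v$ with $y_{uv}=0$.** Then $u\ne v$ by (5), and $w_{uv}=1$. Let $T$ be the set of common neighbours of $u$ and $v$, and put
$$S_i=w_{ui}+w_{vi}.$$
By (9), $S_i\le\tau-1$ for $i\in T$. So $S_i\le1$ for all $i$, and (10) gives $\mu\le1/2$. Since $d-Y>1/2$, it follows that $\gamma<1$, that is, $\tau<2$.

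In fact $\mu<1/2$. Otherwise $S_i=1$ for all $i$, so each $i$ has $y_{ui}=0$ or $y_{vi}=0$. By (5), $V$ then splits into two sets inside which $y=1$, and hence $\rho=0$. This gives $d\le1/2$, a contradiction.

We need two more inequalities:
$$2\mu>\tau/2,\qquad 2\mu>1-(2d-1)(2-\tau).\tag{11}$$
To see them, put $\beta=1/\gamma=3-\tau\in[1,3]$. The first says that $4d-3+\beta(1-4Y)>0$. This expression is affine in $\beta$, and it is positive at $\beta=1$ and $\beta=3$ by (7). The second is equivalent to $Y<d-\frac12$.

### 3.2. The quadratic form

Let $H=\{h\in\mathbb R^V:\sum_ih_i=0\}$, and let $\delta_i$ denote the standard basis vectors. Define
$$Q(h,h')=h^{\mathsf T}wh',\qquad Q(h)=Q(h,h),\qquad D(h)=h^{\mathsf T}\rho\,p.$$
For $h\in H$, the derivative of the density when $p$ moves in direction $h$ is $2D(h)$. Also, $Q(p,h)=0$ by (10). So, when $p$ is replaced by $p+h$,
$$\text{density}-\text{cost}/\gamma=Q(p+h)=\mu+Q(h).\tag{12}$$

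Call an edge **heavy** if its weight exceeds $\tau/2$. By (9), no triangle has two heavy edges. In particular, a heavy edge is not a loop, and its ends carry no loops. A heavy edge $ij$ is a **peak** if no edge at $i$ or $j$ has larger weight. The edge $uv$ is a peak.

**Lemma 6.** *Let $ij$ be a peak of weight $M$, and put $h=\delta_i+\delta_j-2p\in H$. Then $w_{ik}+w_{jk}\le M$ for every $k$. Moreover, $Q(h)=2M-4\mu\ge0$ and $D(h)<0$.*

*Proof.* If $k$ is a common neighbour of $i$ and $j$, then $w_{ik}+w_{jk}\le\tau-M<M$. Otherwise the sum has at most one nonzero term, and that term is at most $M$.

Let $\kappa$ be the total $p$-mass of the common neighbours. By (10),
$$2\mu\le M-\kappa(2M-\tau).$$
In particular, $Q(h)=2M-4\mu\ge0$.

If $\kappa\ge2d-1$, then $2\mu\le M-(2d-1)(2M-\tau)$. The right side is affine in $M\in[\tau/2,1]$, and by (11) it is less than $2\mu$ at both endpoints. This is impossible, so $\kappa<2d-1$. Therefore $D(h)\le1+\kappa-2d<0$. ∎

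Put $g=\delta_u+\delta_v-2p$. Then
$$Q(g)=2-4\mu>0,\qquad D(g)<0.$$
Thus moving $p$ along $g$ or $-g$ can correct any small change of density, and either move increases the quantity in (12). The next lemma exploits this.

**Lemma 7.**

1. *No pair has $y_{ij}=\gamma$. If $ij$ is a non-edge, then resetting $y_{ij}=y_{ji}$ to $\gamma$ violates (5).*
2. *$Q$ is nondegenerate on $H$.*
3. *If $h\in H$ and $Q(h)>0$, then $D(h)\ne0$.*

*Proof.* We begin with an observation. Let $(p^s,\rho^s,y')$ be templates on $V$ depending affinely on a small $s\ge0$, with $p^0=p$ and $\rho^0=\rho$. Suppose that $\rho^s_{ij}(1-y'_{ij}/\gamma)=w_{ij}$ for all $i,j$, and that $p^s$ satisfies (10). *Then these templates have density $d$ for all small $s$.*

Indeed, since $D(g)\ne0$, for small $s$ there is a small $\eta$ such that $(p^s+\eta g,\rho^s,y')$ has density $d$. As in (12), its cost is $Y-\gamma\eta^2Q(g)$. Minimality forces $\eta=0$, which proves the observation.

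(1) Suppose that $y_{ij}=\gamma$, possibly after a permissible resetting on a non-edge. We can move $\rho_{ij}$ in at least one direction within $[0,1]$. This changes the density but not $w$, contrary to the observation.

(2) Suppose that $0\ne h\in H$ is $Q$-orthogonal to $H$. It is also $Q$-orthogonal to $p$, so $wh=0$. Apply the observation to $p^s=p+sh$. The density is a polynomial in $s$ that is constant for small $s$, so it is constant. By (12), the cost is constant too. Increasing $s$ until a coordinate of $p^s$ vanishes contradicts the minimality of $|V|$.

(3) Suppose that $D(h)=0$. Then $p+sh$ gives density $d+O(s^2)$. So $p+sh+\eta g$ gives density exactly $d$ for some $\eta=O(s^2)$. By (12), the cost is then $Y-\gamma s^2Q(h)+O(s^3)$, which is less than $Y$ for small $s\ne0$. ∎

By (8) and Lemma 7(1), every edge has $\rho_{ij}=1$. From now on we take $y_{ij}=1$ on all non-edges. This preserves (5), (8), the cost and $w$, so everything proved above still applies.

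By Lemma 7(3), $Q$ is not positive definite on any two-dimensional subspace of $H$. It is nondegenerate, and $Q(g)>0$. So $H$ has linear coordinates $(h_0,\bar h)$ in which $Q(h)=h_0^2-\|\bar h\|^2$ and $g$ lies on the positive $h_0$-axis. Let
$$K=\{h\in H\setminus\{0\}:h_0\ge\|\bar h\|\}.$$
This cone has the following properties.

- **(K1)** If $h\ne0$ and $Q(h)\ge0$, then $Q(h,g)\neq0$. We have $h\in K$ if $Q(h,g)>0$, and $-h\in K$ otherwise.
- **(K2)** If $h,h'\in K$, then $Q(h,h')\ge\sqrt{Q(h)Q(h')}$, with equality only if $h$ and $h'$ are proportional.
- **(K3)** $D\le0$ on $K$.

Property (K1) is immediate, and (K2) is the reverse Cauchy–Schwarz inequality. For (K3), the interior of $K$ is connected and contains $g$, and $D$ does not vanish on it by Lemma 7(3). So $D<0$ on the interior, and $D\le0$ on $K$.

### 3.3. The structure of the template

**Lemma 8.** *The edge $uv$ is the only peak. In particular, every other edge has $w_{ij}<1$ and $y_{ij}>0$.*

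*Proof.* Let $ij$ be a peak of weight $M$, and put $h=\delta_i+\delta_j-2p$. By Lemma 6, (K1) and (K3), we have $h\in K$. Applying the first assertion of Lemma 6 with $k=u$ and $k=v$ gives
$$Q(h,g)=S_i+S_j-4\mu\le2M-4\mu=Q(h)\le\sqrt{Q(h)Q(g)}.$$
By (K2), equality holds throughout and $h$ is a positive multiple of $g$. Then $Q(h)>0$, so the last equality gives $Q(h)=Q(g)$. Hence $h=g$ and $ij=uv$. ∎

Let $A=V\setminus(T\cup\{u,v\})$. Note that $S_u=S_v=1$, and that
$$S_z\le\tau-1<\tau/2\quad\text{for }z\in T.\tag{13}$$
If $i\ne j$ are non-adjacent, then $Q(\delta_i-\delta_j)=w_{ii}+w_{jj}\ge0$ and $Q(\delta_i-\delta_j,g)=S_i-S_j$. So (K1) gives
$$i\ne j\text{ non-adjacent and }S_i\ge S_j\quad\Longrightarrow\quad\delta_i-\delta_j\in K\text{ and }S_i>S_j.\tag{14}$$

**Lemma 9.** *Each $k\in A$ is adjacent to every $j\ne k$ with $S_j\le S_k$.*

*Proof.* By symmetry, assume that $k$ is not adjacent to $u$. Suppose that $k$ is not adjacent to $j$ either. By (14), both $\delta_u-\delta_k$ and $\delta_k-\delta_j$ lie in $K$, and $S_u>S_k>S_j$. Thus $u,k,j$ are distinct, and the two vectors are not proportional. But
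$$Q(\delta_u-\delta_k,\delta_k-\delta_j)=-w_{uj}-w_{kk}\le0,$$
which contradicts (K2). ∎

**Lemma 10.** *Every heavy edge $ij$ satisfies $\max\{S_i,S_j\}\ge w_{ij}$.*

*Proof.* Take a counterexample $ij$ of maximum weight. It is not $uv$, so it is not a peak. We may therefore assume that $w_{ik}>w_{ij}$ for some $k$. The edge $ik$ satisfies the lemma, and $S_i<w_{ik}$. Hence
$$S_k\ge w_{ik}>w_{ij}>\max\{S_j,\tau/2\}.$$
By (13), $k\notin T$. Also $k\notin\{u,v\}$, since otherwise $S_i\ge w_{ik}$. So $k\in A$, and $k$ is adjacent to $j$ by Lemma 9. The triangle $ijk$ then has two heavy edges, a contradiction. ∎

**Lemma 11.** *Every $z\in T$ is adjacent to every vertex, including itself. Moreover, $|T|\le1$.*

*Proof.* Fix $z\in T$. We first show that
$$S_k>\tau/2\quad\Longrightarrow\quad zk\text{ is an edge and }w_{zk}+S_k\le\tau.\tag{15}$$
For $k\in\{u,v\}$, use the triangle $uvz$. Otherwise $k\in A$ by (13), and $zk$ is an edge by Lemma 9. The vertex $k$ is adjacent to exactly one of $u,v$, by an edge of weight $S_k$. This edge forms a triangle with $z$, so (9) gives (15).

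It follows that no edge at $z$ is heavy. Indeed, if $zk$ were heavy, then Lemma 10 and (13) would give $S_k\ge w_{zk}>\tau/2$, contradicting (15).

Next we claim that
$$w_{zi}+w_{zj}+w_{ij}\le\tau\quad\text{for all }i,j\in V.\tag{16}$$
By (9), we may assume that one of the three pairs is a non-edge. If $ij$ is not heavy, the sum has at most two nonzero terms, each at most $\tau/2$. If $ij$ is heavy, we may assume that $S_i\ge w_{ij}$, by Lemma 10. Then $zi$ is an edge by (15), so the non-edge is $zj$, and the sum is at most $w_{zi}+S_i\le\tau$. This proves (16).

Suppose that $zi$ is a non-edge, where possibly $i=z$. Reset $y_{zi}$ to $\gamma$, and consider any triple $zij$. If it contains a non-edge other than $zi$, then that pair has $y=1$, so (5) holds. Otherwise all three of its pairs satisfy $y=\gamma(1-w)$. By (16), their $y$-values sum to at least $\gamma(3-\tau)=1$. So (5) still holds, contradicting Lemma 7(1).

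Thus $\rho=1$ on all pairs meeting $T$. If $|T|\ge2$, merge $T$ into one vertex of the same total mass, with $\rho=1$ on all its pairs. Define $y$ on these pairs as the expected value when each occurrence of the new vertex is replaced, independently, by a vertex of $T$ chosen proportionally to $p$. This preserves (5), the density and the cost, contradicting the minimality of $|V|$. ∎

Call a triangle **tight** if its weight is exactly $\tau$. Equivalently, equality holds for it in (5).

**Lemma 12.** *If $T=\{z\}$, then at least one of the edges $uz$, $vz$ lies in no tight triangle other than $uvz$.*

*Proof.* Suppose that $uzi$ and $vzj$ are tight, where $i\ne v$ and $j\ne u$. As $u$ and $v$ have no loops, $i,j\notin\{u,v\}$. The weights of these two triangles sum to $2\tau$. The triples $uvz$ and $zij$ each have weight at most $\tau$, by (16). Comparing the two sums and cancelling common terms gives
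$$w_{ui}+w_{vj}\ge1+w_{ij}.\tag{17}$$

*Case 1: $i=j=z$.* Then (17) gives $S_z\ge1$, contradicting (13).

*Case 2: exactly one of $i,j$ equals $z$,* say $j=z$. By (9) and the tightness of $vzz$,
$$2w_{zi}+w_{zz}\le\tau=2w_{zv}+w_{zz},$$
so $w_{zi}\le w_{zv}$. Also $w_{ui}<1=w_{uv}$ by Lemma 8. Thus $uzi$ is strictly lighter than $uzv$, so it is not tight.

*Case 3: $i,j\ne z$.* Then $i$ is not adjacent to $v$, and $j$ is not adjacent to $u$. By (14), the vectors $\delta_v-\delta_i$ and $\delta_u-\delta_j$ lie in $K$. They are not proportional. So (K2) gives
$$0<Q(\delta_v-\delta_i,\delta_u-\delta_j)=1+w_{ij}-w_{ui}-w_{vj},$$
contradicting (17). ∎

### 3.4. Completing the proof of Proposition 5

Give each edge $ij$ the capacity $2p_ip_j$ if $i\ne j$, and $p_i^2$ if $i=j$. The capacities sum to $d$.

The restriction of $y$ to the edges minimises the capacity-weighted sum among all nonnegative functions on the edges that have sum at least 1 on every triangle. Indeed, any such function gives a template after truncating it at 1 and extending it by 1 to the non-edges.

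By linear programming duality, there is a function $\varphi\ge0$ on the triangles, of total value $Y$, whose load on each edge is at most the capacity of that edge. Loads are counted with multiplicity, so they sum to $3Y$. By complementary slackness, $\varphi$ is supported on tight triangles, and every edge with $y_{ij}>0$ is fully loaded. By Lemma 8, this covers every edge except $uv$. Hence
$$d-3Y=2p_up_v-\operatorname{load}(uv).$$

Put
$$b=\max\{p_u,p_v\},\qquad c=\min\{p_u,p_v\},\qquad a=1-b-c,\qquad t=\sum_{z\in T}p_z.$$
We claim that $\operatorname{load}(uv)\ge2ct$. This is trivial if $T$ is empty. If $T=\{z\}$, then by Lemma 12 one of the fully loaded edges $uz$, $vz$ receives all its load from $uvz$. So $\varphi(uvz)\ge2ct$, as claimed. Therefore
$$d-3Y\le2c(b-t).$$

On the other hand, $u$ and $v$ have no loops, and each vertex of $A$ is non-adjacent to at least one of them. The set $A$ has mass $a-t$, so
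$$1-d\ge b^2+c^2+2c(a-t).$$
By (1), $d-3Y\le F(1-d)$, contradicting (6). This proves Proposition 5, and with it Theorem 1. ∎

## 4. Proof of Theorem 2

We first record a standard consequence of (D). Similar parity arguments appear in [5].

**Lemma 13.** *Let $J$ be a graph of large order $N$ with minimum degree at least $0.96N$, and let $q$ be its number of vertices of odd degree. Then $L(J)\le q/2+2$ if $q\ge N/5$, and $L(J)\le q+5$ otherwise. In particular, $L(J)\le N/2+2$.*

*Proof.* Let $O$ be the set of odd-degree vertices. Its size $q$ is even.

If $q\ge N/5$, then $J[O]$ has minimum degree at least $q/2$, so it has a perfect matching by Dirac's theorem. Replace one matching edge by a path of length 1, 2 or 3 with the same ends, edge-disjoint from the rest of the matching. The minimum degree allows each of these lengths. Choose the length so that deleting the resulting subgraph leaves a number of edges divisible by 3.

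If $q<N/5$, pair up the vertices of $O$. Greedily join each pair by a path of length 2, using distinct middle vertices outside $O$, and delete these paths. If necessary, also delete a 4-cycle or a 5-cycle to make the number of edges divisible by 3.

In both cases the remaining graph has even degrees and minimum degree at least $0.95N$. Result (D) decomposes it into triangles. ∎

*Proof of Theorem 2.* Put $k=e(G)-t_2(n)$ and $m=\binom n2-e(G)$. Fix a sufficiently small $\varepsilon>0$, and let $n$ be large.

**Case 1: $k\le\varepsilon n^2$.** If $k\le0$, then $\pi_3(G)\le2e(G)\le\ell(n)-2|k|$. If $k>0$, then (C) gives $\nu(G)\ge5k/6$, so $\pi_3(G)\le2t_2(n)-k/2$.

**Case 2: $k,m\ge\varepsilon n^2$.** Here $x=1-2e(G)/n^2$ lies in $[\varepsilon,\frac12-\varepsilon]$. By compactness of the feasible region in (1), $F$ is upper semicontinuous. So on this interval the two sides of (3) differ by at least some constant $\eta>0$. We have $xn^2/2=m+O(n)$ and $(\frac12-x)n^2/2=k+O(1)$. Theorem 1 now gives
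$$\pi_3(G)\le\frac{n^2}2-\frac12\min\{k,m\}-\frac{\eta n^2}2+o(n^2),$$
which suffices.

**Case 3: $10\le m\le\varepsilon n^2$.** Let $U$ be the set of vertices lying in at least $n/50$ non-edges. Then $|U|\le100m/n$.

For each $u\in U$ in turn, take a maximal matching of unused edges inside $N(u)\setminus U$, and pack the triangles that it forms with $u$. Let $I$ be the set of unmatched vertices of $N(u)\setminus U$. Every pair in $I$ is a non-edge or was used earlier, so
$$\binom{|I|}2\le m+\frac{|U|n}2\le51m.$$
Since $\varepsilon$ is small, at most $|I|+|U|\le n/400$ edges at $u$ remain uncovered. So at most $m/4$ edges meeting $U$ remain uncovered in total.

In the graph of unused edges on $V(G)\setminus U$, each vertex is non-adjacent to at most $n/50+|U|$ others. Lemma 13 applies to this graph, and we get $L(G)\le n/2+2+m/4$. Since $m\ge10$,
$$\pi_3(G)=\binom n2-m+L(G)\le\frac{n^2}2+2-\frac{3m}4\le\frac{n^2-1}2-\frac m2\le\ell(n)-\frac m2.$$

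**Case 4: $m\le9$.** Apply Lemma 13 to $G$ itself. If $n$ is odd, then $q\le18$. So $\pi_3(G)\le\binom n2+23$, which suffices.

Let $n$ be even, so that $q\ge n-18$. Put $j=\ell(n)-n^2/2\in\{0,1\}$, and write $L(G)=n/2+j+i$. Then
$$\pi_3(G)=\ell(n)-m+i,$$
so we must show that $i\le m/2$.

Lemma 13 gives $i\le2$, which settles the case $m\ge4$. When $m=1$ we have $q=n-2$, and the lemma gives $i\le1$. Checking the even residues modulo 6 shows that $\binom n2\equiv n/2+j\pmod3$. Since $L(G)\equiv e(G)\pmod3$, we get $i\equiv-m\pmod3$. Thus for $m=0,1,2,3$ we have $i\le0,-1,1,0$ respectively, as required.

**Sharpness.** Let $6\mid n$, and let $G$ be $K_n$ with two adjacent edges removed, so that $m=2$. This graph has $n-2$ vertices of odd degree, so $L(G)\ge n/2-1$. In the notation of Case 4, $i\ge-1$ and $i\equiv1\pmod3$, so $i\ge1$. Hence $\pi_3(G)\ge\ell(n)-m/2$, and the constant $1/2$ cannot be increased. ∎

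## References

1. H. Bai, J. He, F. Ma and J. Yan, Edge-disjoint cliques above the Turán number, arXiv:2610.41371 (2026).
2. J. Balogh, J. He, R. A. Krueger, T. Nguyen and M. C. Wigal, Clique covers and decompositions of cliques of graphs, *Advances in Combinatorics* 2026:9.
3. J. Balogh and M. C. Wigal, Packing edge disjoint cliques in graphs, *Combinatorica* 45 (2025); arXiv:2502.16683.
4. B. Barber, D. Kühn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, *Adv. Math.* 288 (2016), 337–385.
5. A. Blumenthal, B. Lidický, Y. Pehova, F. Pfender, O. Pikhurko and J. Volec, Sharp bounds for decomposing graphs into edges and triangles, *Combin. Probab. Comput.* 30 (2021), 271–287.
6. F. Dross, Fractional triangle decompositions in graphs with large minimum degree, *SIAM J. Discrete Math.* 30 (2016), 36–42.
7. P. Erdős, Some unsolved problems in graph theory and combinatorial analysis, in *Combinatorial Mathematics and its Applications*, Academic Press, 1971, 97–109.
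8. Z. Füredi and Z. Maleki, The minimum number of triangular edges and a symmetrization method for multiple graphs, *Combin. Probab. Comput.* 26 (2017); arXiv:1411.0771.
9. E. Győri, On the number of edge-disjoint triangles in graphs of given size, in *Combinatorics (Eger, 1987)*, Colloq. Math. Soc. János Bolyai 52, 1988, 267–276.
10. E. Győri, On the number of edge disjoint cliques in graphs of given size, *Combinatorica* 11 (1991), 231–243.
11. P. E. Haxell and V. Rödl, Integer and fractional packings in dense graphs, *Combinatorica* 21 (2001), 13–38.
12. D. Král', B. Lidický, T. L. Martins and Y. Pehova, Decomposing graphs into edges and triangles, *Combin. Probab. Comput.* 28 (2019), 465–472.
13. T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965), 533–540.
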